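\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{terminology}[theorem]{Terminology}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Return Probabilities and Cogrowth for\\ Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finitely supported, symmetric, generating random walk on Thompson's group $F$ returns to the identity at a large time $n$ with probability at most $\rho^n\exp(-n^\alpha)$. Here $\rho$ is the spectral radius of the walk and $\alpha>0$. For the generating set $\{x_0,x_1\}$ one can take $\alpha=1/7$. The theorem also holds for $T$, for $V$, and for every finitely generated group between $F$ and $V$. We deduce that the cogrowth series of these groups is not D-finite for any finite generating set.
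\end{abstract}

\section{Introduction}

Thompson's group $F$ has the presentation
\begin{equation*}
F=\langle x_0,x_1,x_2,\ldots\mid x_k^{-1}x_nx_k=x_{n+1}\text{ whenever }k<n\rangle ,
\end{equation*}
and the first two generators suffice. It acts on the Cantor set by prefix replacements, and it is the smallest of the three Thompson groups $F\leq T\leq V$. See \cite{CFP} for an introduction.

Belk and Brown \cite{BB} used forest diagrams to study the Cayley graph of $F$, and in particular to bound its isoperimetric constant. Whether this constant vanishes was the amenability problem, and OpenAI \cite{OAI} has now shown that it does not (see also \cite{KL}). To restate this, let $w_n$ be the number of words of length $n$ in $x_0^{\pm1},x_1^{\pm1}$ that represent the identity. Then the exponential growth rate $4\rho$ of $w_n$ is less than $4$.

This leaves open how $w_n$ compares with $(4\rho)^n$. In a non-elementary hyperbolic group the corresponding ratio has order $n^{-3/2}$ for even $n$. Numerical work \cite{EG} has suggested that in $F$ it is a stretched exponential. We prove an upper bound of the predicted type:
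\begin{equation*}
w_n\leq(4\rho)^n\exp\bigl(-n^{1/7}\bigr)\qquad\text{for all large }n.
\end{equation*}
A bound of the same form holds for every finite generating set of $F$, $T$ or $V$. It follows that the series $\sum w_nz^n$ is never algebraic, and never satisfies a linear differential equation with polynomial coefficients.

The sections have the following contents:
\begin{itemize}
\item \textbf{Section 2} fixes notation for Thompson's groups and for random walks.
\item \textbf{Section 3} describes an amenable subgroup of $F$ that has a generator next to every vertex of the binary tree.
\item \textbf{Section 4} states and proves the main theorem. We attach a finite tree to each closed path, and estimate the paths with small trees and with large trees separately.
\item \textbf{Section 5} applies the theorem to cogrowth and to the spectrum, and says what remains unknown.
\end{itemize}

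\section{Background}

The facts about Thompson's groups in this section can be found in \cite{CFP} and \cite{BB}. Functions are composed from right to left.

\subsection{Words and Trees}

From now on, \emph{word} means a finite string of $0$'s and $1$'s. The \emph{cone} $[u]$ of a word $u$ is the set of infinite binary sequences that begin with $u$. Two words are \emph{incomparable} if their cones are disjoint.

A \emph{tree} is a finite set of words that is closed under taking prefixes. Its elements are its \emph{carets}, and the minimal words that do not belong to it are its \emph{leaves}. The cones of the leaves partition the Cantor set $\{0,1\}^{\mathbb N}$. There are at most $4^m$ trees with $m$ leaves.

\begin{terminology}
A homeomorphism $g$ of the Cantor set \emph{carries} the word $u$ if there is a word $v$ such that $g(u\omega)=v\omega$ for every infinite sequence $\omega$. We then write $g\cdot u=v$.
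\end{terminology}

The group $V$ consists of the homeomorphisms that carry all but finitely many words. Its subgroups $F$ and $T$ consist of the elements that preserve the lexicographic order and the associated cyclic order, respectively. The next proposition is immediate from the definition.

\begin{proposition}\label{carry}
Let $g,h\in V$, and suppose that $g\cdot u=v$. Then:
\begin{enumerate}
\item $g\cdot uw=vw$ for every word $w$.
\item $hg$ carries $u$ if and only if $h$ carries $v$.\quad\qedsymbol
\end{enumerate}
\end{proposition}

In particular, the words that $g$ does not carry form a tree. This is the domain tree of the reduced tree diagram for $g$.

The standard generators of $F$ act as follows:
\begin{align*}
x_0&:\quad 0\mapsto00,\quad 10\mapsto01,\quad 11\mapsto1,\\
x_1&:\quad 0\mapsto0,\quad 10\mapsto100,\quad 110\mapsto101,\quad 111\mapsto11.
\end{align*}
The trees of a forest diagram occupy the cones of the words
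\begin{equation*}
\ldots,\quad b_{-2}=001,\quad b_{-1}=01,\quad b_0=10,\quad b_1=110,\quad b_2=1110,\quad\ldots
\end{equation*}
and the pointer is at $b_0$. We call these words \emph{blocks}. Their cones are disjoint, and they cover everything except the two constant sequences. We have $x_0\cdot b_j=b_{j-1}$ for all $j\in\mathbb Z$.

\subsection{Random Walks}

Let $G$ be a group with identity $e$. Let $\mu$ be a probability measure on $G$ that is symmetric, meaning $\mu(s)=\mu(s^{-1})$, and whose support $S$ is a finite generating set. The \emph{return probabilities} and the \emph{spectral radius} are
\begin{equation*}
p_n=\mu^{*n}(e)\qquad\text{and}\qquad\rho=\limsup_{n\to\infty}p_n^{1/n}.
\end{equation*}
Let $P$ be the operator on $\ell^2(G)$ with matrix $P(g,h)=\mu(gh^{-1})$. It is self-adjoint, and Kesten \cite{Ke1} showed that $\|P\|=\rho$. The following standard fact goes back to the same paper.

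\begin{proposition}\label{amen}
If $A$ is an amenable subgroup of $G$, then $\mu^{*n}(A)\leq\rho^n$ for every $n$.
\end{proposition}

\begin{proof}
For every nonempty finite set $\Phi\subset A$,
\begin{equation*}
\rho^n\geq\frac{\langle P^n1_\Phi,1_\Phi\rangle}{|\Phi|}
=\sum_{a\in A}\mu^{*n}(a)\,\frac{|a\Phi\cap\Phi|}{|\Phi|}.
\end{equation*}
Let $\Phi$ run through a left F{\o}lner sequence of $A$.
\end{proof}

\begin{terminology}
A \emph{path} of length $n$ is a sequence $\gamma=(s_1,\ldots,s_n)$ of elements of $S$, called its \emph{steps}. Its \emph{positions} are $g_0=e$ and $g_t=s_t\cdots s_1$. Its \emph{endpoint} is $g_n$, and it is \emph{closed} if $g_n=e$. Its \emph{weight} is
\begin{equation*}
\wt(\gamma)=\rho^{-n}\mu(s_1)\cdots\mu(s_n).
\end{equation*}
\end{terminology}

The closed paths of length $n$ have total weight $p_n/\rho^n$. Proposition~\ref{amen} says that the paths of any given length that end in an amenable subgroup have total weight at most $1$.

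\section{A Tower of Lamps}

Towers of wreath products are a familiar source of amenable subgroups of $F$; see for instance Brin \cite{Bri}. We will need one particular tower, positioned so that its generators come close to every word.

\subsection{Lamps}

\begin{definition}
The \emph{lamp} at a word $u$ is the element $a_u\in F$ that satisfies $a_u(u\omega)=u\,x_0(\omega)$ for all $\omega$ and is the identity outside $[u]$.
\end{definition}

\begin{example}
The lamp at the empty word is $x_0$, and the lamp at the word $1$ is $x_1$.
\end{example}

\begin{proposition}\label{lamps}
Lamps have the following properties:
\begin{enumerate}
\item If $g\in V$ and $g\cdot u=v$, then $a_vg=ga_u$.
\item If $U$ is a finite set of pairwise incomparable words, then the lamps $a_u$ for $u\in U$ commute, and their product determines $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), both sides send $u\omega$ to $v\,x_0(\omega)$, and both agree with $g$ outside $[u]$.

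For (2), the lamps commute because they are supported in disjoint cones. Since $x_0$ shifts the blocks, its only fixed points are the two constant sequences. Thus $a_u$ moves every point of $[u]$ except the least and the greatest. In the lexicographic order, the maximal intervals of points moved by the product are therefore exactly the cones $[u]$ for $u\in U$, with their endpoints removed. Each such interval determines $u$.
\end{proof}

\subsection{The Tower Group}

\begin{definition}
A word is \emph{admissible} if it is a concatenation of zero or more blocks. The \emph{tower group} is the subgroup $A\leq F$ generated by the lamps at all admissible words.
\end{definition}

\begin{proposition}\label{tower}
The tower group is amenable.
\end{proposition}

\begin{proof}
Let $A_d$ be generated by the lamps at concatenations of at most $d$ blocks, so that $A_0=\langle x_0\rangle$. The group $A_{d+1}$ is generated by $x_0$ together with a copy of $A_d$ in each cone $[b_j]$. These copies commute with each other, and conjugation by $x_0$ permutes them by Proposition~\ref{lamps}(1). So their direct sum is a normal subgroup of $A_{d+1}$ with cyclic quotient. By induction every $A_d$ is solvable, and $A$ is the increasing union of these groups.
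\end{proof}

\begin{proposition}\label{plus}
Every word $u$ is a prefix of an admissible word $u^+$ with $|u^+|\leq|u|+1$.
\end{proposition}

\begin{proof}
Any word that contains both digits begins with a block. Remove blocks from the front of $u$ for as long as possible. What remains is empty, or is $0^k$ or $1^k$ for some $k\geq1$. Take $u^+$ to be $u$, $u1$ or $u0$, respectively.
\end{proof}

\section{Return Probabilities}

Return probabilities for $F$ have been studied by computer in \cite{ERW}, \cite{HHR} and \cite{EG}. Elvey Price and Guttmann \cite{EG} predict that, for the standard generators, $p_{2n}/\rho^{2n}$ decays like a stretched exponential with exponent near $1/2$, up to logarithmic factors.

For a group of exponential growth, Varopoulos \cite{Var} proved that $p_n=O(\exp(-cn^{1/3}))$ for some $c>0$. When $\rho<1$ this says nothing about $p_n/\rho^n$. That ratio has order $n^{-3/2}$ for even $n$ in non-elementary hyperbolic groups \cite{Gou}, and in general its order depends on the measure \cite{Car}. So one cannot simply compare $F$ with a subgroup, or one generating set with another.

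Our proof borrows two ideas. One is the counting of lamp configurations used for wreath products, as in \cite{PS}. The other is the insertion of recognizable pieces into a path, as in Kesten's pattern theorem \cite{Ke2}. The proof uses neither the value of $\rho$ nor the nonamenability of $F$.

\subsection{The Main Estimate}

For the rest of this section, $G$ is a finitely generated group with $F\leq G\leq V$, and $\mu$ and $S$ are as in Section 2.2. Let $\theta$ be the least value of $\mu$ on $S$, and let $D$ be the larger of the $S$-lengths of $x_0$ and $x_1$. Put
\begin{equation*}
\varphi=\frac{1+\sqrt5}{2}\qquad\text{and}\qquad
\beta=\frac{2D\log(1/\theta)}{\log\varphi}.
\end{equation*}

\begin{theorem}[The Return Estimate]\label{main}
If $0<\alpha<1/(1+\beta)$, then
\begin{equation*}
p_n\leq\rho^n\exp(-n^\alpha)
\end{equation*}
for all sufficiently large $n$.
\end{theorem}

\begin{example}\label{standard}
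Let $G=F$, and let $\mu$ be uniform on $\{x_0^{\pm1},x_1^{\pm1}\}$. Then $D=1$ and $\theta=1/4$, so $\beta=\log16/\log\varphi<5.8$. We may therefore take $\alpha=1/7$.
\end{example}

The proof sorts closed paths according to the following invariant.

\begin{definition}
The \emph{tree of a path} $\gamma$ is the set of words that at least one position of $\gamma$ fails to carry. We write $L(\gamma)$ for the set of leaves of this tree, and $m(\gamma)$ for the number of leaves.
\end{definition}

Thus every position of $\gamma$ carries every word in $L(\gamma)$.

\begin{example}
The closed path $(x_1,x_1^{-1})$ has positions $e,x_1,e$. The carets of its tree are the empty word, $1$ and $11$. The leaves are $0$, $10$, $110$ and $111$.
\end{example}

A path with few leaves has missed a great many opportunities to split one of them. A path with many leaves can be modified in a great many ways to end in the tower group. We will show that each of these forces the total weight to be small.

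\subsection{Paths with Few Leaves}

Fix a tree with $m$ leaves, and let $L$ be its set of leaves. Define
\begin{equation*}
\Omega=\{g\in G: g\text{ carries every word in }L\}.
\end{equation*}
If $g\in\Omega$, then the words $g\cdot u$ for $u\in L$ are again the leaves of a tree with $m$ leaves. In particular, $\Omega$ is finite.

Every point of $\Omega$ is close to the complement of $\Omega$. In the language of \cite{BB}, we open the tree under the pointer repeatedly until a negative caret falls through.

\begin{lemma}\label{exit}
For every $g\in\Omega$ there is a product $h$ of at most $1+\lfloor\log_\varphi m\rfloor$ elements of $\{x_0^{\pm1},x_1^{\pm1}\}$ such that $hg\notin\Omega$.
\end{lemma}

\begin{proof}
The element $x_1^{-1}$ does not carry $10$ or any prefix of it. If some $g\cdot u$ with $u\in L$ is a prefix of $10$, we can take $h=x_1^{-1}$, by Proposition~\ref{carry}.

Otherwise, the words $g\cdot u$ that begin with $10$ have the form $10w$, where $w$ runs over the leaves of a tree with at most $m$ leaves. Let $c(w)$ be the number of $0$'s in $w$ plus twice the number of $1$'s. Since $\varphi^{-1}+\varphi^{-2}=1$, induction on the number of carets gives
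\begin{equation*}
\sum_w\varphi^{-c(w)}=1.
\end{equation*}
Hence one of these leaves, say $w=d_1\cdots d_j$, has $c(w)\leq\log_\varphi m$.

Put $h_0=x_1^{-1}$ and $h_1=x_0x_1^{-1}$. Then $h_0\cdot100=10$ and $h_1\cdot101=10$. So $h_{d_j}\cdots h_{d_1}$ is a product of $c(w)$ generators that carries $10w$ to $10$. Take $h=x_1^{-1}h_{d_j}\cdots h_{d_1}$.
\end{proof}

\begin{proposition}\label{few}
There is a constant $c>0$, depending only on $\mu$, with the following property. For any tree with $m$ leaves, the closed paths of length $n$ that have this tree have total weight at most
\begin{equation*}
\exp\left(-\frac{c\,n}{m^{\beta}(1+\log m)}\right).
\end{equation*}
\end{proposition}

\begin{proof}
Let $Q$ be the submatrix of $P$ indexed by $\Omega\times\Omega$. The paths in question stay in $\Omega$, so their total weight is at most
\begin{equation*}
\rho^{-n}Q^n(e,e)\leq(\|Q\|/\rho)^n.
\end{equation*}

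Put $k=D(1+\lfloor\log_\varphi m\rfloor)$. By Lemma~\ref{exit}, we can leave $\Omega$ from any $g\in\Omega$ in at most $k$ steps. Retrace these steps, and then append pairs $s,s^{-1}$ as needed. The result is a walk of exactly $2k$ steps from $g$ to $g$ that leaves $\Omega$. It contributes at least $\theta^{2k}$ to $P^{2k}(g,g)$ and nothing to $Q^{2k}(g,g)$. Therefore
\begin{equation*}
P^{2k}\geq Q^{2k}+\theta^{2k}I\qquad\text{entrywise on }\Omega\times\Omega.
\end{equation*}
The norm of a matrix with nonnegative entries is monotone in those entries, and $Q^{2k}$ is positive semidefinite. It follows that
\begin{equation*}
\rho^{2k}\geq\|Q^{2k}+\theta^{2k}I\|=\|Q\|^{2k}+\theta^{2k}.
\end{equation*}
Since $\rho\leq1$, this gives
\begin{equation*}
\|Q\|/\rho\leq(1-\theta^{2k})^{1/2k}\leq\exp\left(-\frac{\theta^{2k}}{2k}\right).
\end{equation*}
Finally, $\theta^{2k}\geq\theta^{2D}m^{-\beta}$, and $k$ is at most a constant multiple of $1+\log m$.
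\end{proof}

\subsection{Paths with Many Leaves}

Fix $K\geq1$ such that every element of $S$ carries every word of length at least $K$. We first show that each leaf of a path comes near the root at some time.

\begin{lemma}\label{expose}
Let $\gamma$ be a path of length $n$ with positions $g_0,\ldots,g_n$. For each $u\in L(\gamma)$ there is a time $t$ such that $|g_t\cdot u|\leq K$. Consequently $m(\gamma)\leq2^{K+1}(n+1)$.
\end{lemma}

\begin{proof}
If $u$ is empty, take $t=0$. Otherwise write $u=u'd$, where $d$ is a digit and $u'$ is a caret of the tree of $\gamma$. Let $g_{t+1}$ be the first position that does not carry $u'$. Then $g_t$ carries $u'$ to some word $v$, and the step $s_{t+1}$ does not carry $v$. So $|v|<K$, and $g_t\cdot u=vd$ has length at most $K$.

At any one time, distinct leaves have distinct images. There are fewer than $2^{K+1}$ words of length at most $K$, which gives the bound on $m(\gamma)$.
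\end{proof}

For each word $v$ with $|v|\leq K+1$, choose a path $\pi_v$ whose endpoint is $a_v$. This is possible because $F\leq G$. Let $\ell$ be the greatest length of these finitely many paths, and let $\eta>0$ be their least weight.

\begin{proposition}\label{many}
There is a constant $C$, depending only on $\mu$, such that for every $n$,
\begin{equation*}
\sum_\gamma\wt(\gamma)\,(1+\eta)^{m(\gamma)}\leq C(n+1),
\end{equation*}
where the sum is over all closed paths of length $n$.
\end{proposition}

\begin{proof}
Let $\gamma=(s_1,\ldots,s_n)$ be closed, with positions $g_t$. For each subset $J\subset L(\gamma)$ we define a longer path $\gamma_J$.

Put $U=\{u^+:u\in J\}$. The words of $U$ are admissible and pairwise incomparable, and every $g_t$ carries them. For $w\in U$, let $t(w)$ be the least $t$ such that $|g_t\cdot w|\leq K+1$. This exists by Lemma~\ref{expose} and Proposition~\ref{plus}. For each $t=0,\ldots,n$, insert after the first $t$ steps of $\gamma$ the paths
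\begin{equation*}
\pi_{g_t\cdot w}\qquad(w\in U,\ t(w)=t),
\end{equation*}
in the lexicographic order of $w$. The result is $\gamma_J$.

\emph{Claim 1}:\quad The endpoint of $\gamma_J$ is $\prod_{w\in U}a_w$, which lies in $A$.

Between insertions, the position of $\gamma_J$ has the form $g_th$, where $h$ is the product of the lamps $a_w$ for the words $w$ treated so far. A step of $\gamma$ clearly preserves this form. An insertion does too, since
\begin{equation*}
a_{g_t\cdot w}\,g_th=g_t\,a_wh
\end{equation*}
by Proposition~\ref{lamps}(1). The claim follows because $g_n=e$.

\emph{Claim 2}:\quad The path $\gamma_J$ determines both $\gamma$ and $J$.

Its endpoint determines $U$, by Claim 1 and Proposition~\ref{lamps}(2). Now read $\gamma_J$ from the beginning. Suppose that we have recovered $s_1,\ldots,s_t$ and have just passed them in $\gamma_J$. We then know $g_0,\ldots,g_t$, so we know which $w\in U$ have $t(w)=t$, and hence exactly which paths were inserted at this point. After we skip them, the next step, if there is one, is $s_{t+1}$. This recovers $\gamma$. Finally, $J$ consists of the leaves of $\gamma$ that are prefixes of words in $U$.

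We can now count. Since $\wt(\gamma_J)\geq\wt(\gamma)\eta^{|J|}$, we have
\begin{equation*}
\sum_\gamma\wt(\gamma)(1+\eta)^{m(\gamma)}\leq\sum_\gamma\sum_{J\subset L(\gamma)}\wt(\gamma_J).
\end{equation*}
By the two claims, the paths on the right are distinct and end in $A$. By Lemma~\ref{expose}, their lengths lie between $n$ and $n+\ell\,2^{K+1}(n+1)$. Propositions~\ref{amen} and~\ref{tower} show that those of any one length have total weight at most $1$. So we can take $C=1+\ell\,2^{K+1}$.
\end{proof}

\begin{remark}
It matters that a single amenable group serves for all the trees at once. One could instead apply Proposition~\ref{amen} to the abelian group generated by the lamps at the leaves of each tree. But the resulting factor $(1+\eta)^{-m}$ would then be lost in the sum over exponentially many trees.
\end{remark}

\subsection{The Proof of the Return Estimate}

\begin{proof}[Proof of Theorem~\ref{main}]
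Choose $\alpha'$ with $\alpha<\alpha'<1/(1+\beta)$, and put $M=n^{\alpha'}$.

By Proposition~\ref{few}, the closed paths of length $n$ with at most $M$ leaves have total weight at most
\begin{equation*}
M\,4^M\exp\left(-\frac{c\,n^{1-\alpha'\beta}}{1+\log n}\right).
\end{equation*}
Since $1-\alpha'\beta>\alpha'$, this is less than $\exp(-n^{\alpha'})$ for large $n$.

By Proposition~\ref{many}, those with more than $M$ leaves have total weight at most
\begin{equation*}
C(n+1)(1+\eta)^{-n^{\alpha'}}.
\end{equation*}
The sum of these two bounds is less than $\exp(-n^\alpha)$ for large $n$, and it is at least $p_n/\rho^n$.
\end{proof}

\section{Applications}

Throughout this section, $G$ is again a finitely generated group with $F\leq G\leq V$.

\subsection{Cogrowth}

Fix a finite list of generators of $G$ that is closed under inversion, with repetitions allowed. Let $w_n$ be the number of products of $n$ terms from the list that equal the identity. The \emph{cogrowth series} is
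\begin{equation*}
W(z)=\sum_{n=0}^\infty w_nz^n.
\end{equation*}
A power series is \emph{D-finite} if it satisfies a nontrivial linear differential equation with polynomial coefficients. Equivalently, its coefficients satisfy a nontrivial linear recurrence with polynomial coefficients. Every algebraic series is D-finite \cite{Sta}.

Garrabrant and Pak \cite{GP} used the arithmetic theory of differential equations to give groups whose cogrowth series is not D-finite. Bell and Mishna \cite{BM} extended this to all amenable groups of superpolynomial growth. Their theorem would have covered $F$, had $F$ been amenable. For recent examples in the other direction, see \cite{AER}.

Following these authors, we use a theorem of Andr\'e, the Chudnovskys and Katz on $G$-functions (see \cite[\S3]{And}), in this special case:

\begin{theorem}\label{ack}
Let $f$ be a D-finite power series with integer coefficients and positive radius of convergence. Then the minimal differential equation of $f$ has only regular singular points, and its exponents are rational. In particular, near any $R\in\mathbb C$, every branch of $f$ is a finite sum of terms
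\begin{equation*}
(R-z)^a\log^k(R-z)\,h(z),
\end{equation*}
where $a$ is rational, $k$ is a nonnegative integer, and $h$ is holomorphic at $R$.\quad\qedsymbol
\end{theorem}

\begin{theorem}\label{cogrowth}
The cogrowth series of $G$ is not D-finite for any finite list of generators. In particular, this holds for $F$, $T$ and $V$.
\end{theorem}

\begin{proof}
Suppose that the list has $q$ terms, and let $\mu$ be the distribution of a uniformly chosen term. Then $w_n=q^np_n$, so $W$ has radius of convergence $R=1/(q\rho)$. By Theorem~\ref{main}, the sum $\sum n^Nw_nR^n$ is finite for every $N$. Hence every derivative of $W$ is bounded on $[0,R)$.

Assume that $W$ is D-finite, and put $t=R-z$. By Theorem~\ref{ack}, for small $t>0$ there is a convergent expansion
\begin{equation*}
W(R-t)=\sum_{b,k}c_{b,k}\,t^b(\log t)^k ,
\end{equation*}
which can be differentiated term by term. Here $k$ is bounded, and $b$ runs through finitely many sets of the form $\{a,a+1,a+2,\ldots\}$ with $a$ rational.

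Call a nonzero term \emph{singular} unless $k=0$ and $b$ is a nonnegative integer. Since $W$ has nonnegative coefficients, Pringsheim's theorem says that it does not extend holomorphically to $R$. So there is a singular term. Choose one with $b$ least, and subject to this with $k$ greatest.

Let $N>b+1$ be a positive integer. As $t\to0$, the $N$th derivative of the chosen term is asymptotic to a nonzero multiple of $t^{b-N}(\log t)^{k'}$. Here $k'=k-1$ if $b$ is a nonnegative integer, and $k'=k$ otherwise. The $N$th derivative of the rest of the expansion has smaller order. Thus $W^{(N)}$ is unbounded on $[0,R)$, a contradiction.
\end{proof}

Cogrowth is often defined by counting only freely reduced products. The conclusion is the same.

\begin{corollary}
Choose $d$ generators for $G$, and let $r_n$ be the number of elements of length $n$ in the kernel of the resulting map from the free group of rank $d$ onto $G$. Then $\sum r_nz^n$ is not D-finite.
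\end{corollary}

\begin{proof}
Let $W$ be the cogrowth series for the list consisting of these generators and their inverses. Grigorchuk's formula (see \cite{Bar}) states that
\begin{equation*}
\sum_{n=0}^\infty r_nz^n=\frac{1-z^2}{1+(2d-1)z^2}\;W\!\left(\frac{z}{1+(2d-1)z^2}\right).
\end{equation*}
The substitution on the right has an algebraic inverse. D-finiteness is preserved by algebraic substitutions and by multiplication by rational functions \cite{Sta}. Now apply Theorem~\ref{cogrowth}.
\end{proof}

\subsection{The Edge of the Spectrum}

Let $\mu$ and $\beta$ be as in Section 4. Let $\nu$ be the spectral measure of $P$ at the identity, so that $p_n=\int x^n\,d\nu(x)$. For simple random walk on a nonabelian free group, the mass within $\varepsilon$ of the top of the spectrum has order $\varepsilon^{3/2}$. For Thompson's groups it is exponentially small in a power of $1/\varepsilon$.

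\begin{theorem}
If $0<\kappa<1/\beta$, then for all sufficiently small $\varepsilon>0$,
\begin{equation*}
\nu\bigl([(1-\varepsilon)\rho,\,\rho]\bigr)\leq\exp(-\varepsilon^{-\kappa}).
\end{equation*}
For $F$ with its standard generators, one can take $\kappa=1/6$.
\end{theorem}

\begin{proof}
Choose $\alpha<1/(1+\beta)$ such that $\alpha/(1-\alpha)>\kappa$. Let $n$ be the largest even integer with $n\leq(4\varepsilon)^{-1/(1-\alpha)}$, so that $2\varepsilon n\leq n^\alpha/2$. For small $\varepsilon$, Theorem~\ref{main} gives
\begin{equation*}
\nu\bigl([(1-\varepsilon)\rho,\,\rho]\bigr)\leq\frac{p_n}{(1-\varepsilon)^n\rho^n}
\leq\exp(2\varepsilon n-n^\alpha)\leq\exp(-n^\alpha/2).
\end{equation*}
Since $n^\alpha$ has order $\varepsilon^{-\alpha/(1-\alpha)}$, the bound follows. The last sentence follows from Example~\ref{standard}.
\end{proof}

\subsection{Estimating the Spectral Radius}

The numbers $p_n^{1/n}$ are lower bounds for $\rho$. In a non-elementary hyperbolic group their error, for even $n$, has order $(\log n)/n$. Taking $n$th roots in Theorem~\ref{main} shows that they converge more slowly for $F$.

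\begin{corollary}
For $F$ with its standard generators,
\begin{equation*}
\rho-p_n^{1/n}\geq\tfrac12\,\rho\,n^{-6/7}
\end{equation*}
for all sufficiently large $n$.\quad\qedsymbol
\end{corollary}

Our results do not determine $\rho$, or the isoperimetric constant considered in \cite{BB}. They also give no matching lower bound for $p_n/\rho^n$. We have no reason to think that the exponent $1/7$ is optimal, and the value near $1/2$ predicted in \cite{EG} remains unproved. Only Proposition~\ref{few} limits the exponent: if it holds with some other $\beta>0$, then Theorem~\ref{main} holds with that $\beta$.

\end{document}
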